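\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand*{\F}{\mathbb{F}}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\mK}{\mathcal{K}}
\newcommand*{\mL}{\mathcal{L}}
\newcommand*{\mE}{\mathcal{E}}
\newcommand*{\mP}{\mathcal{P}}
\newcommand*{\be}{\beta}
\newcommand*{\ga}{\gamma}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\lam}{\lambda}
\newcommand*{\sg}{\sigma}
\newcommand*{\wt}{\widetilde}
\newcommand*{\op}{\oplus}
\newcommand*{\seq}{\subseteq}
\renewcommand*{\phi}{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}


\title{The decision problem for groups with finite commutator subgroup.}
\author{Claude}
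\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the decision problem for groups with a prescribed finite commutator subgroup. Their elementary theory is
decidable exactly when this subgroup meets the centre trivially, and the theory of the finite ones is decidable
exactly when the intersection has square-free order. In particular the theory of groups with commutator subgroup of
order two is undecidable.
\end{abstract}

\maketitle

\pagestyle{plain}

\section{Introduction}\label{S-int}

The elementary theory of abelian groups is decidable (Szmielew \cite{Szm}), and so is the theory of finite abelian
groups (Ershov \cite{Ers63}). It is a classical problem to determine how much noncommutativity these theorems will
tolerate. For varieties the answer is none: following Mal'cev \cite{Mal} and Ershov \cite{Ers72}, Zamyatin \cite{Zam}
proved that every nonabelian variety of groups has an undecidable theory.

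This leaves open what happens within a fixed finite distance from the abelian groups, where one may bound either the
index of an abelian subgroup or the order of the commutator subgroup $G'$. The first question belongs to the model
theory of modules and was taken up by Marcja, Prest and Toffalori \cite{MPT}. This paper is about the second.

Here the algebra of the finite groups is well known. Finite $p$-groups with $|G'|=p$ were classified by Blackburn
\cite{Bla}, whereas for $|G'|=p^2$ the classification problem is wild (Sergeichuk \cite{Ser}). For groups of class
two and exponent $p$ the border comes one step later: the case $|G'|=p^2$ is tame (see \cite{Sch} and \cite{BMW}) and
the case $|G'|=p^3$ is wild \cite{BDLST}. On the logical side there is the model theory of extraspecial groups (see
\cite{Fel}), but we know of no earlier answer to the decision problem, even for $|G'|=2$.

We will give the answer for every finite commutator subgroup. It depends only on $C=G'\cap Z(G)$: the theory of all
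such groups is decidable if and only if $C=1$, and the theory of the finite ones is decidable if and only if $|C|$ is
square-free (Theorem \ref{main}). Thus the groups with $|G'|\leq n$ have a decidable theory only for $n=1$, and the
finite ones exactly for $n\leq 3$.

For modules, Prest conjectured that decidability goes together with tameness (see \cite[Ch.~17]{Pre}). Our results on
finite groups follow this pattern, but those on arbitrary groups do not. The reason can be seen when $|G'|=p$. A
finite group of this kind is controlled by two chains of subspaces in an alternating space, namely a flag $(F_i)$
recording orders of elements and its orthogonal $(F_i^\perp)$. In infinite dimension $F^{\perp\perp}$ may be larger
than $F$, and we will use this closure operation to encode an arbitrary system of subspaces. Closure operations were
used to prove undecidability for topological abelian groups by Cherlin and Schmitt \cite{C-S}, and the lattices
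generated by $\perp$ are a main theme of Gross \cite{Gro}. Our examples have bounded exponent, but we have not tried
to find the least bound.

In the last section we will solve the same problem for groups of class two and prime exponent. As a by-product, the
theory of a single bilinear form over a finite prime field turns out to be undecidable.

\section{Basics}\label{S-bas}

We write $[x,y]=x^{-1}y^{-1}xy$, and $A[n]$ for the subgroup of elements killed by $n$ in an abelian group $A$. The
letter $p$ denotes a prime, all vector spaces are over $\F_p$, and $U^*$ is the full dual of $U$.

Let $H$ be a finite group and let $C$ be a subgroup of its centre. We denote by $\mK(H,C)$ the class of groups $G$
such that the pair $(G',\, G'\cap Z(G))$ is isomorphic to $(H,C)$. For instance $S_3$ belongs to $\mK(\Z/3,1)$ and the
dihedral group $D_8$ belongs to $\mK(\Z/2,\Z/2)$. The class $\mK(H,C)$ is axiomatized by one sentence. It says that
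certain $|H|$ elements form a copy of $H$ which contains all commutators, that each of them is a product of at most
$|H|$ commutators, and that the central ones are those corresponding to $C$.

A class of structures in a finite language is \emph{decidable} if there is an algorithm which determines whether a
given sentence holds in all its members or, equivalently, in some member. Finite unions of decidable classes are
decidable, and so is the subclass defined by a sentence. If $\mK$ and $\mL$ are decidable, then so is the class of
two-sorted structures $(A,B)$ with $A\in \mK$ and $B\in\mL$, because every sentence about $(A,B)$ is effectively
equivalent to a Boolean combination of sentences about $A$ and sentences about $B$.

We say that $\mL$ is \emph{interpreted} in $\mK$ if there are finitely many interpretation schemes such that every
member of $\mL$ is produced, up to isomorphism, by one of these schemes from some member of $\mK$ and some
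parameters. As usual, we allow quotients by definable equivalence relations and disjoint unions of a fixed number of
definable sets. Interpretations can be composed. We will use the following standard principle constantly.

\begin{lemma}\label{int}
Suppose that $\mL$ is interpreted in a decidable class $\mK$. Suppose also that either $\mL$ is the class of all
models of a sentence $\theta$, or $\mL$ is the class of finite models of $\theta$ and $\mK$ consists of finite
structures. Then $\mL$ is decidable.
\end{lemma}
\begin{proof}
A sentence $\tau$ holds in some member of $\mL$ if and only if some member of $\mK$ satisfies the sentence `for some
parameters, one of the schemes defines a model of $\theta\wedge\tau$'.
\end{proof}

Our decidability results rest on the next two facts.

\begin{fact}\label{ab}(see \cite{Szm}, \cite{Ers63})
The class of abelian groups and the class of finite abelian groups are decidable.
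\end{fact}

Call a class \emph{automatic} if, up to isomorphism, its members $S_w$ are indexed by the words $w$ of a regular
language in the following way. The elements of $S_w$ are words of the same length as $w$ over a fixed finite alphabet.
The universe, the basic relations and the graphs of the basic operations are recognized by finite automata, not
depending on $w$, which read $w$ and their arguments in parallel.

\begin{fact}\label{aut}(see \cite{Buc}, \cite{AGR})
Every automatic class is decidable.
\end{fact}

Indeed, regular languages are effectively closed under Boolean operations and projections. So from a sentence one
computes an automaton accepting those $w$ for which it holds in $S_w$.

By an \emph{$s$-system} we mean a vector space $X$ with subspaces $X_1,\dots,X_s$ whose sum is $X$. The source of our
undecidability results is the following well-known fact (for arbitrary systems see \cite{Bau}). We recall why it
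holds, since we need the finite version as well.

\begin{fact}\label{sys}
There is a number $s$ such that, for every $p$, the class of $s$-systems and the class of finite $s$-systems are both
undecidable.
\end{fact}
\begin{proof}
A space $Y$ with automorphisms $T_1,\dots,T_d$ is interpreted in the $(d+3)$-system on $Y\op Y$ formed by the two
summands, the diagonal and the graphs of the $T_i$. Let $\Gamma=\langle t_1,\dots,t_d\mid R\rangle$ be a finitely
presented group, let $w$ be a word in its generators, and consider the sentence `if the $T_i$ satisfy $R$, then
$w(T_1,\dots,T_d)=1$'. Looking at regular representations we see that it holds for all $Y$ if and only if $w=1$ in
$\Gamma$, and that it holds for all finite $Y$ if and only if $w=1$ in every finite quotient of $\Gamma$. There is a
group $\Gamma$ for which the first condition on $w$ is undecidable, by the Novikov--Boone theorem. There is one for
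which the second is undecidable, by Slobodskoi \cite{Slo} (see also \cite[\S 2]{B-W}). Now apply Lemma \ref{int},
repeating subspaces if necessary to get a common value of $s$.
\end{proof}

We fix such an $s$ for the rest of the paper.

\section{Alternating forms}\label{S-forms}

Let $B$ be a finite abelian group. By a \emph{form over $B$} we mean an abelian group $A$ together with a map
$\be(a,a')=\ga(a,a')-\ga(a',a)$, where $\ga:A\times A\to B$ is biadditive. We regard $(A,\be)$ as a first-order
structure with one binary relation $\be(a,a')=b$ for each $b\in B$. The set $A\times B$ with the multiplication
$$
(a,b)(a',b')=(a+a',\ b+b'+\ga(a,a'))
$$
is a group $P(\ga)$. Its subgroup $B$ is central, $P(\ga)/B=A$, and the commutator induces $\be$. Furthermore
\begin{equation}\label{pow}
(a,b)^n=\Bigl(na,\ nb+\tbinom{n}{2}\ga(a,a)\Bigr).
\end{equation}

The basic example is obtained from a vector space $U$ and a subspace $W\seq U^*$ which separates the points of $U$.
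On $V=U\op W$ we put $\ga((u,w),(u',w'))=w'(u)$, so that
$$
\be((u,w),(u',w'))=w'(u)-w(u').
$$
We call this the \emph{standard form} on $U\op W$. It is nondegenerate and $U^\perp=U$. For a subspace $E\seq U$, the
space $E^{\perp\perp}$ consists of the $u\in U$ killed by every $w\in W$ which kills $E$. Similarly
$F^{\perp\perp}\seq W$ for $F\seq W$, and $(E\op F)^{\perp\perp}=E^{\perp\perp}\op F^{\perp\perp}$.

If $A$ is an abelian $p$-group, then the images of the subgroups $A[p^l]$ form a definable flag in $A/pA$, which we
call its \emph{order flag}. Every flag $0=F_0\seq F_1\seq\dots\seq F_m=V$ of vector spaces arises in this way. Namely,
choose a basis in a complement of $F_{l-1}$ in $F_l$ for each $l$, and let $A$ have one summand $\Z/p^l$ for each of
these vectors.

The following proposition is the key construction of the paper.

\begin{prop}\label{closure}
The class of $s$-systems is interpreted in the class of forms $(A,\be)$ over $\F_p$ with $p^{2s+2}A=0$.
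\end{prop}
\begin{proof}
Let $(X;X_1,\dots,X_s)$ be a system. Let $D_i$ be a direct sum of countably many copies of $X_i$, and write $x_{i,n}$
for the $n$th copy of $x\in X_i$. Put
$$
U=X\op D_1\op\dots\op D_s .
$$
Let $W$ consist of those $w\in U^*$ such that, for each $i$ and each $x\in X_i$,
$$
w(x_{i,n})=w(x)\quad\text{for almost all } n .
$$
Informally, we make the sequence $x_{i,n}$ converge to $x$.

There are two obvious kinds of elements in $W$. First, let $W_i$ consist of the functionals which vanish on $X$, on
the $D_j$ with $j\neq i$, and on all but finitely many of the copies of $X_i$ in $D_i$. Then $W_i\seq W$, and $W_i$
separates the points of $D_i$. Second, let $\sg:U\to X$ be the identity on $X$ and send each $x_{i,n}$ to $x$. Then
$\xi\sg\in W$ for every $\xi\in X^*$. Together these functionals separate the points of $U$, so we have the standard
form on $V=U\op W$.

We claim that
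\begin{equation}\label{cl}
X\cap D_i^{\perp\perp}=X_i .
\end{equation}
If $w\in W$ kills $D_i$ then, by the definition of $W$, it kills $X_i$. Conversely, if $x\in X\setminus X_i$, choose
$\xi\in X^*$ with $\xi(X_i)=0$ and $\xi(x)\neq 0$. Then $\xi\sg$ kills $D_i$ but not $x$. This proves (\ref{cl}).

It remains to make $X$ and the $D_i$ definable. Consider the flag in $V$ given by
$$
F_i=D_1\op\dots\op D_i,\qquad F_{s+1+i}=U\op W_1\op\dots\op W_i\qquad (0\leq i\leq s)
$$
and $F_{2s+2}=V$. Since $U^\perp=U$, we have $F_{s+1+i}^\perp=X\op D_{i+1}\op\dots\op D_s$ for $0\leq i\leq s$.
Therefore
$$
X=F_{2s+1}^\perp\qquad\text{and}\qquad D_i=F_i\cap F_{s+i}^\perp\quad(1\leq i\leq s).
$$
Choose $A$ with $p^{2s+2}A=0$ and $A/pA=V$ such that $(F_l)$ is the order flag, and pull $\ga$ back to $A$. Then $V$,
its form and its flag are interpreted in $(A,\be)$, hence by (\ref{cl}) so is the given system. None of the formulas
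used depends on the system.
\end{proof}

In a finite group there is no closure to exploit, but a larger group of values can take its place.

\begin{prop}\label{square}
Let $B$ be an abelian group of order $p^2$. Then the class of finite $s$-systems is interpreted in the class of
finite forms over $B$.
\end{prop}
\begin{proof}
Fix a subgroup $B_1\leq B$ of order $p$ and an element $z\in B\setminus B_1$. Given a finite system, let $D_i$ be a
copy of $X_i$, put $U=D_1\op\dots\op D_s$, and let $\sg:U\to X$ be the summation map, which is onto. Choose a basis
$(e_k)$ of $U$ which is a union of bases of the $D_i$, and let $(f_k)$ be the dual basis of
$U^*=D_1^*\op\dots\op D_s^*$.

Let $\wt U$ and $\wt W$ be direct sums of cyclic groups with generators $\tilde e_k$ and $\tilde f_k$ respectively.
For $e_k\in D_i$ we give $\tilde e_k$ order $p^{2+i}$ and $\tilde f_k$ order $p^{2+s+i}$. Write $\bar u$ for the image
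of $u\in\wt U$ in $\wt U/p\wt U=U$. Put $Y=\Hom(X,B_1)$ and $A=\wt U\op\wt W\op Y$. Because $p^2B=0$, there is a
biadditive pairing $\wt U\times\wt W\to B$ with $\langle \tilde e_k,\tilde f_l\rangle=\delta_{kl}z$. Define
$$
\ga((u,w,y),(u',w',y'))=\langle u,w'\rangle+y'(\sg\bar u).
$$

All the generators $\tilde e_k,\tilde f_k$ have order at least $p^3$. Hence $A[p]$ contains $Y$ and is contained in
$p^2\wt U\op p^2\wt W\op Y$. It follows that $V=A/(pA+A[p])$ is $U\op U^*$, and that $\be$ taken modulo $B_1$ induces
the standard form on $V$. The image $F_l$ of $A[p^{2+l}]$ in $V$ is definable, and for $1\leq i\leq s$ we have
$$
F_i=D_1\op\dots\op D_i,\qquad F_{s+i}=U\op D_1^*\op\dots\op D_i^* .
$$
Thus $D_i=F_i\cap F_{s+i-1}^\perp$ is definable.

If $a=(u,w,y)$ is arbitrary and $a'=(u',w',y')\in A[p]$, then $\be(a,a')=y'(\sg\bar u)$. So the image in $V$ of the
definable subgroup $\{a\mid \be(a,A[p])=0\}$ is $L=\ker\sg\op U^*$. Now $\sg$ identifies $V/L$ with $X$, and
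$(D_i+L)/L$ with $X_i$.
\end{proof}

\section{Finite groups of class two}\label{S-fin}

In this section we will show that nothing of this kind can be encoded in a finite $p$-group with $|G'|\leq p$. We
start with a normal form. It is known (see \cite{Bla}), but the proof is short.

\begin{lemma}\label{basis}
Let $A$ be a finite abelian $p$-group and let $\be:A\times A\to\F_p$ be biadditive and alternating. Then
$A=\langle a_1\rangle\op\dots\op\langle a_n\rangle$ where, for some $r$, we have $\be(a_{2i-1},a_{2i})=1$ for
$i\leq r$ and $\be(a_k,a_l)=0$ for all other $k<l$.
\end{lemma}
\begin{proof}
We first show that a finite alternating space $V$ with a flag $(F_l)$ has a basis of the required shape such that
each $F_l$ is spanned by the basis vectors it contains. This is clear if the form is zero. Otherwise take the least
$i$ with $F_i\not\seq V^\perp$, and choose $x\in F_i\setminus V^\perp$. Then take the least $j$ with
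$\be(x,F_j)\neq 0$, and choose $y\in F_j$ with $\be(x,y)=1$.

We have $V=\langle x,y\rangle\op V_1$, where $V_1=\langle x,y\rangle^\perp$, and the component of $v\in V$ in
$\langle x,y\rangle$ is $\be(v,y)x+\be(x,v)y$. For $v\in F_l$ the first coefficient vanishes if $l<i$ and the second
vanishes if $l<j$. Therefore each $F_l$ is the direct sum of its intersections with $\langle x\rangle$,
$\langle y\rangle$ and $V_1$, and we finish by induction on dimension.

Apply this to $V=A/pA$ with its order flag, obtaining a basis $v_1,\dots,v_n$. Let $l_k$ be the least $l$ with
$v_k\in F_l$, and lift $v_k$ to $a_k\in A[p^{l_k}]$. These elements generate $A$. Since $\dim F_l/F_{l-1}$ is the
number of cyclic summands of $A$ of order $p^l$, we have $\prod_k p^{l_k}=|A|$. So the sum of the
$\langle a_k\rangle$ is direct.
\end{proof}

Let $\mP(p,m)$ be the class of structures $(P,z,\chi_1,\dots,\chi_m)$, where $P$ is a finite $p$-group, $z$ is a
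central element of order $p$ such that $P/\langle z\rangle$ is abelian, and the $\chi_j:P\to\langle z\rangle$ are
homomorphisms.

\begin{prop}\label{pgroups}
The class $\mP(p,m)$ is decidable.
\end{prop}
\begin{proof}
Apply Lemma \ref{basis} to $P/\langle z\rangle$ with the commutator form, and lift the $a_k$ to $g_k\in P$. If $a_k$
has order $p^{l_k}$, then $g_k^{p^{l_k}}=z^{\eps_k}$ for some $\eps_k\in\F_p$. Every element of $P$ is uniquely of the
form $g_1^{x_1}\cdots g_n^{x_n}z^t$ with $0\leq x_k<p^{l_k}$ and $t\in\F_p$. In these coordinates the product
$(x'',t'')$ of $(x,t)$ and $(x',t')$ is given by
\begin{equation}\label{mult}
x''_k=x_k+x'_k-c_kp^{l_k},\qquad t''=t+t'+\sum_{k\leq n}\eps_kc_k-\sum_{i\leq r}x_{2i}\,x'_{2i-1},
\end{equation}
where $c_k\in\{0,1\}$ is the carry. Each $\chi_j$ has the form
\begin{equation}\label{chi}
\chi_j(x,t)=z^{\lam_{j0}t+\lam_{j1}x_1+\dots+\lam_{jn}x_n},\qquad \lam_{jk}\in\F_p .
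\end{equation}
Conversely, for any $l_k\geq 1$, $\eps_k$ and $r\leq n/2$, the formulas (\ref{mult}) define a central extension of
$\bigoplus_k\Z/p^{l_k}$ by $\langle z\rangle$, because the $c_k$ and the products $x_{2i}x'_{2i-1}$ are normalized
$2$-cocycles with values in $\F_p$. So $\mP(p,m)$ is cut out of the class of all structures given by (\ref{mult}) and
(\ref{chi}) by the sentence saying that the $\chi_j$ are homomorphisms. By Fact \ref{aut} it suffices to show that
this larger class is automatic.

The index word consists of $n$ blocks, of lengths $l_1,\dots,l_n$, and one final letter. The first letter of the
$k$th block is marked. It records $\eps_k$ and the $\lam_{jk}$, and whether the block is the first of one of the $r$
pairs, the second, or unpaired. The final letter records the $\lam_{j0}$. These words form a regular language. An
element $(x,t)$ is written by putting the base $p$ digits of $x_k$, lowest first, in the $k$th block, and $t$ at the
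end.

Modulo $p$, the number $x_k$ equals its lowest digit. Hence to verify (\ref{mult}) from left to right one has to
remember only the current carry, the current $\eps_k$, the lowest digit of $x'$ in the previous block, and a running
sum in $\F_p$. For (\ref{chi}) a running sum is enough. Thus both are checked by finite automata.
\end{proof}

\section{Main result}\label{S-main}

We can now treat an arbitrary finite commutator subgroup.

\begin{theorem}\label{main}
Let $H$ be a finite group and let $C$ be a central subgroup of $H$ such that $\mK(H,C)$ is not empty.

(i) The class $\mK(H,C)$ is decidable if and only if $C=1$.

(ii) The class of finite groups in $\mK(H,C)$ is decidable if and only if $|C|$ is square-free.
\end{theorem}

We divide the proof into three lemmas. The first is a form of P.~Hall's theorem on finite-by-abelian groups
\cite{Hal}. For $G\in\mK(H,C)$ we identify $G'$ with $H$.

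\begin{lemma}\label{hall}
There is a number $m$, depending only on $H$, such that every $G\in\mK(H,C)$ has a normal subgroup $N$ of index at
most $m$ with $[N,G]\seq C\seq N$. Furthermore $\mK(H,C)$ contains a finite group.
\end{lemma}
\begin{proof}
Choose at most $2|H|$ elements of $G$ whose commutators generate $H$. Add representatives for the cosets of $C_G(H)$,
of which there are at most $|\Aut H|$. Let $K$ be the subgroup generated by all these elements. Then $K'=H$ and
$KC_G(H)=G$. In particular an element of $H$ which commutes with $K$ is central in $G$, that is, lies in $C$.

Since $K$ contains $G'$, it is normal, hence so is $N=C_G(K)$. Thus $[N,G]\seq N\cap H=C$. Every element of $G$ has at
most $|H|$ conjugates, so the index of $N$ is at most $m=|H|^{2|H|+|\Aut H|}$.

The centre $K\cap N$ of $K$ has finite index in $K$, so it is finitely generated and has a torsion-free subgroup $Z_0$
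of finite index. Then $Z_0\cap H=1$, and $H$ maps isomorphically onto the commutator subgroup of the finite group
$K/Z_0$. If $h\in H$ is central modulo $Z_0$, then $[h,K]\seq Z_0\cap H=1$, hence $h\in C$. So $K/Z_0\in\mK(H,C)$.
\end{proof}

\begin{lemma}\label{neg}
Let $B$ be a subgroup of $C$. The class of forms over $B$ is interpreted in $\mK(H,C)$, and the class of finite forms
over $B$ is interpreted in the class of finite groups in $\mK(H,C)$.
\end{lemma}
\begin{proof}
Fix a finite group $G_0\in\mK(H,C)$. Given a form $(A,\be)$, let $P=P(\ga)$, and let $G=G_0P$ be the central product
in which $G_0$ and $P$ commute and $G_0\cap P=B$. It is finite if $A$ is. Because $P'\seq B\seq G_0'$, we have
$G'=G_0'$. An element of $G_0$ is central in $G$ exactly when it is central in $G_0$. Therefore $G\in\mK(H,C)$.

Take the elements of $G_0$ as parameters. Then $C_G(G_0)=Z(G_0)P$ is definable, its quotient by $Z(G_0)$ is
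$P/B=A$, and the commutator induces $\be$ on this quotient.
\end{proof}

If $C\neq 1$, choose $B\leq C$ of prime order. By Proposition \ref{closure} and Lemma \ref{neg}, the $s$-systems are
interpreted in $\mK(H,C)$, so this class is undecidable by Fact \ref{sys} and Lemma \ref{int}. If $|C|$ is not
square-free, choose $B\leq C$ of order $p^2$. Using Proposition \ref{square} in the same way, we find that the class
of finite groups in $\mK(H,C)$ is undecidable. It remains to prove the converse implications.

\begin{lemma}\label{pos}
If $C=1$, then $\mK(H,C)$ is decidable. If $|C|$ is square-free, then the class of finite groups in $\mK(H,C)$ is
decidable.
\end{lemma}
\begin{proof}
Let $G\in\mK(H,C)$, let $N$ be as in Lemma \ref{hall}, and let $g_1,\dots,g_q$, where $q\leq m$, be representatives
for the cosets of $N$. Since $[N,G]\seq C$ is central, each map $\chi_j(x)=[x,g_j]$ is a homomorphism from $N$ to $C$.
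Write $g_ig_j=g_{k(i,j)}c_{ij}$ with $c_{ij}\in N$. For $x,y\in N$ we have
$$
(g_ix)(g_jy)=g_{k(i,j)}\cdot c_{ij}\,x\,\chi_j(x)\,y .
$$
Thus $G$ is interpreted in $(N,\chi_1,\dots,\chi_q)$, on the set $\{1,\dots,q\}\times N$ and with the $c_{ij}$ as
parameters. The scheme depends only on $q$ and the function $k(i,j)$, for which there are finitely many possibilities.

If $C=1$, then $N$ is abelian and the $\chi_j$ are trivial. So $\mK(H,C)$ is interpreted in the class of abelian
groups, and it is decidable by Fact \ref{ab} and Lemma \ref{int}.

Now suppose that $G$ is finite and that $|C|=p_1\cdots p_t$ is a product of distinct primes. Because $N'\seq C$ is
central, $N$ is nilpotent. Hence $N=P_1\times\dots\times P_t\times A$, where $P_i$ is the Sylow $p_i$-subgroup and
$A$ is abelian. Let $z_i$ generate the subgroup of order $p_i$ in $C$. Then $P_i'\seq\langle z_i\rangle$, and each
$\chi_j$ maps $P_i$ into $\langle z_i\rangle$ and is trivial on $A$. Adding trivial homomorphisms if $q<m$, we may
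regard $P_i$ as a member of $\mP(p_i,m)$.

So the finite groups in $\mK(H,C)$ are interpreted in the class of many-sorted structures $(P_1,\dots,P_t,A)$, where
$P_i\in\mP(p_i,m)$ and $A$ is a finite abelian group. This class is decidable by Proposition \ref{pgroups} and Fact
\ref{ab}, and Lemma \ref{int} applies again.
\end{proof}

Theorem \ref{main} is now proved.

\begin{cor}\label{n}
The class of groups with $|G'|\leq n$ is decidable if and only if $n=1$. The class of finite groups with
$|G'|\leq n$ is decidable if and only if $n\leq 3$.
\end{cor}
\begin{proof}
The first class is a finite union of classes $\mK(H,C)$ with $|H|\leq n$, each defined by a sentence. So it is
decidable exactly when they all are, and similarly for finite groups. For $n=1$ we have $C=1$, and for $n\leq 3$ the
order of $C$ is square-free. The groups $D_8$ and $D_8\times D_8$ show that $H=C$ occurs with order $2$ and with
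order $4$.
\end{proof}

By (\ref{pow}), the groups $P(\ga)$ coming from Proposition \ref{closure} have exponent dividing $p^{2s+2}$. Hence
every class containing all groups of exponent dividing $p^{2s+2}$ with $|G'|\leq p$ is undecidable. An example, with
$p=2$, is the class of groups in which no element has more than two conjugates.

\section{Groups of prime exponent}\label{S-exp}

In a group of exponent $p$ the order flag is trivial, and both borders move. For an odd prime $p$ let $\mE(p,g)$ be
the class of groups of nilpotency class at most two which satisfy $x^p=1$ and $|G'|\leq p^g$. It is axiomatized by one
sentence.

\begin{theorem}\label{exp}
The class $\mE(p,g)$ is decidable if and only if $g\leq 1$. The class of finite groups in $\mE(p,g)$ is decidable if
and only if $g\leq 2$.
\end{theorem}

We need the classification of pairs of alternating forms.

\begin{fact}\label{pairs}(see \cite{Sch})
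A finite dimensional space with two alternating forms is an orthogonal sum of spaces $U\op W$, where $U$ and $W$ are
totally isotropic for both forms. In suitable coordinates $u_1,\dots,u_n$ on $U$ and $w_k$ on $W$, the two pairings of
$U$ with $W$ are either
$$
\sum_{k=1}^n u_kw_k\qquad\text{and}\qquad \sum_{k=1}^{n-1}u_kw_{k+1}+u_n\sum_{k=1}^n c_kw_k
$$
in some order, where $\dim W=n\geq 1$ and the $c_k$ are scalars, or
$$
\sum_{k=1}^n u_kw_k\qquad\text{and}\qquad\sum_{k=1}^n u_kw_{k-1},
$$
where $n\geq 0$ and $W$ has coordinates $w_0,\dots,w_n$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{exp}]
We begin with decidability. By Baer's correspondence \cite{Bae}, a group $G\in\mE(p,g)$ is isomorphic to
$P(\frac12\be)$, where $\be:G/G'\times G/G'\to G'$ is the commutator map. There are finitely many subspaces of
$\F_p^g$ with which to identify $G'$. So $\mE(p,g)$ is interpreted in the class of vector spaces with $g$ alternating
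forms, and the finite groups are interpreted in the finite spaces.

The class of finite spaces with two alternating forms is automatic. The index word has one block for each summand in
Fact \ref{pairs}, and it records the type of the summand and the scalars $c_k$. A vector is written with the letter
$(u_k,w_k)$ in the $k$th place of the block, where $u_0=0$. Each sum in Fact \ref{pairs} can be computed from left to
right by remembering the previous letter and at most two running sums in $\F_p$. So the values of the two forms on a
pair of vectors are computed by a finite automaton. Thus the finite groups in $\mE(p,g)$ form a decidable class for
$g\leq 2$.

A countable space with one alternating form is the orthogonal sum of a radical of dimension $a$ and of $b$ hyperbolic
planes. The invariants $a,b\in\N\cup\{\infty\}$ are determined by its theory, and each pair $(a,b)$ is realized by a
countable elementary substructure of an ultraproduct of finite spaces. So the spaces with one alternating form have
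the same theory as the finite ones. Hence $\mE(p,g)$ is decidable for $g\leq 1$.

We turn to undecidability. If $A$ is a vector space and $B=\F_p^g$, then $P(\ga)\in\mE(p,g)$ by (\ref{pow}), and
$(A,\be)$ is interpreted in $P(\ga)$ with the elements of $B$ as parameters. It therefore suffices to interpret all
$s$-systems in spaces with two alternating forms, and the finite $s$-systems in finite spaces with three. In both
constructions a nilpotent operator will replace the order flag.

\smallskip

\emph{Two forms.} Take a system, and number its subspaces $X_2,\dots,X_{s+1}$. Let $U$ be the direct sum of $X$ and of
copies $X_le_{l,n,j}$ of $X_l$, where $2\leq l\leq s+1$, $n\in\N$ and $-l\leq j\leq l$. Define $T:U\to U$ by $TX=0$,
$T(xe_{l,n,j})=xe_{l,n,j+1}$ for $j<l$, and $T(xe_{l,n,l})=0$. Let $\sg:U\to X$ be the identity on $X$, send
$xe_{l,n,0}$ to $x$, and kill the summands with $j\neq 0$.

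For a space $M$ with an operator $T$, put $\phi_i(M)=T^iM\cap\ker T^{i+1}$, where $2\leq i\leq s+1$. The summand
$X_le_{l,n,j}$ lies in $T^iU$ when $j\geq i-l$, and it is killed by $T^{i+1}$ when $j\geq l-i$. Hence
\begin{equation}\label{phi}
\phi_i(U)=\bigoplus_{j\geq|l-i|}X_le_{l,n,j},\qquad\text{and so}\qquad\sg(\phi_i(U))=X_i .
\end{equation}

Let $W$ consist of those $w\in U^*$ such that, for each $l$ and each $x\in X_l$, for almost all $n$ we have
$$
w(xe_{l,n,0})=w(x)\qquad\text{and}\qquad w(xe_{l,n,j})=0\quad\text{for all } j>0 .
$$
It contains every functional supported on a single summand $X_le_{l,n,j}$, and every $\xi\sg$ with $\xi\in X^*$. So it
separates the points of $U$. It is also closed under $w\mapsto wT$. Extend $T$ to $V=U\op W$ by $T(u,w)=(Tu,wT)$. Let
$\be_1$ be the standard form on $V$, and put
$$
\be_2(v,v')=\be_1(Tv,v')=w'(Tu)-w(Tu').
$$
This form is alternating. Since $\be_1$ is nondegenerate, $T$ is definable in $(V,\be_1,\be_2)$. With $\perp$
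referring to $\be_1$, the subspaces
$$
R=\ker T\cap TV\qquad\text{and}\qquad Y_i=\bigl(\phi_i(V)^{\perp\perp}\cap\ker T\bigr)+R
$$
are definable. We claim that $Y_i=X_i+R$. Because $X\cap R=0$, it will follow that the subspaces $Y_i/R$ of
$(\sum_i Y_i)/R$ form a copy of the given system.

We have $\phi_i(V)^{\perp\perp}=\phi_i(U)^{\perp\perp}\op\phi_i(W)^{\perp\perp}$, and we treat the two summands in
turn. A functional in $W$ which kills $\phi_i(U)$ kills every $X_ie_{i,n,0}$, hence kills $X_i$. Suppose, on the other
hand, that $u\in U$ does not lie in $\phi_i(U)\op X_i$. If $u$ has a nonzero component in some $X_le_{l,n,j}$ with
$j<|l-i|$, then a functional supported on that summand kills $\phi_i(U)$ but not $u$. Otherwise $u\in\phi_i(U)+x$ with
$x\in X\setminus X_i$, and by (\ref{phi}) a suitable $\xi\sg$ does the same. Thus
$\phi_i(U)^{\perp\perp}=\phi_i(U)\op X_i$. Since $\phi_i(U)\seq TV$, this summand contributes exactly $X_i$ modulo $R$.

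Now let $w\in\phi_i(W)^{\perp\perp}\cap\ker T$. Every element of $\phi_i(W)\seq TW$ vanishes on $X$, hence so does
$w$. Also $w$ vanishes on $TU$, so it is supported on the summands with $j=-l$. Define $w'\in U^*$ by
$w'(xe_{l,n,1-l})=w(xe_{l,n,-l})$, and let $w'$ be zero on $X$ and on all other summands. As $l\geq 2$ we have
$1-l<0$, so $w'\in W$. Since $w=w'T$, we get $w\in R$. This proves the claim.

\smallskip

\emph{Three forms.} Now let the system be finite. Define $U$, $T$ and $\sg$ as above, but omit the summand $X$ and use
only one value of $n$. Then $U$ is finite, (\ref{phi}) still holds, and $\sg$ is onto. On $A=U\op U^*\op X^*$ take the
form over $\F_p^3$ given by
$$
\ga((u,w,\xi),(u',w',\xi'))=\bigl(w'(u),\ w'(Tu),\ \xi'(\sg u)\bigr),
$$
and call its components $\be_1,\be_2,\be_3$. The radical of $\be_1$ is $X^*$. The forms $\be_1,\be_2$ descend to
$V=A/X^*=U\op U^*$, where they define $T$, and hence $\phi_i(V)=\phi_i(U)\op\phi_i(U^*)$, as before. The image in $V$
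of $\{a\mid\be_3(a,X^*)=0\}$ is $L=\ker\sg\op U^*$. So $V/L\cong X$ and, by (\ref{phi}), the image of $\phi_i(V)$ in
$V/L$ is $X_i$.
\end{proof}

The construction with two forms works for $p=2$ as well, and it has one further consequence.

\begin{cor}\label{bil}
For every prime $p$, the class of $\F_p$-vector spaces with one bilinear form, not assumed to be symmetric or
alternating, is undecidable.
\end{cor}
\begin{proof}
On the space $V=U\op W$ of that construction put $b((u,w),(u',w'))=w'(u)+w(Tu')$. Let $\rho(v,v'')$ be the formula
$\forall v'\ b(v,v')=b(v',v'')$. For $v=(u,w)$ and $v''=(u'',w'')$ it says that $u=Tu''$ and $w''=wT$. Let $d=2s+3$,
so that $T^d=0$. Then $U$ is the set of those $v_0$ for which there are $v_1,\dots,v_d$ with $v_d=0$ and
$\rho(v_{k+1},v_k)$ for all $k<d$. The subspace $W$ is defined in the same way using $\rho(v_k,v_{k+1})$. Finally
$b(u,w)=w(u)$ and $b(w,u)=w(Tu)$ for $u\in U$ and $w\in W$. So $\be_1$ and $\be_2$ are definable in $(V,b)$, and the
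$s$-systems are interpreted in the class in question.
\end{proof}

\end{document}
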